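# A short proof of the Rasmussen–Tamagawa theorem on cyclic covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasmussen and Tamagawa gave a criterion for the $\ell$-power torsion of the Jacobian of $y^{\ell^n}=f(x)$ to be rational over the maximal pro-$\ell$ extension of $k(\mu_{\ell^\infty})$ unramified away from $\ell$. We prove their theorem at full strength in about a page. The proof uses only Hilbert's Theorem 90 and the fact that good reduction gives unramified torsion.

## 1. Introduction

Let $\ell$ be a prime, let $n\ge 1$, and put $N=\ell^n$. Throughout, $C$ is a smooth projective geometrically irreducible curve with affine model
$$y^N=f(x),$$
where $f$ is a rational function over the ground field. Let $J$ be the Jacobian of $C$, let $\pi\colon C\to\mathbb P^1$ be the map given by $x$, and let $S$ be the set of geometric branch points of $\pi$. We make no assumption on the multiplicities of the zeros and poles of $f$, and $\infty$ may belong to $S$.

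For a number field $k$, let $\mathcal T=\mathcal T(k,\ell)$ be the maximal pro-$\ell$ extension of $k(\mu_{\ell^\infty})$ unramified away from $\ell$. This field is written 天 in [RT].

**Theorem 1** (Rasmussen–Tamagawa [RT, Theorem B]). *Let $C$ be as above, over a number field $k$. Suppose that*

*(a) $J$ has good reduction away from $\ell$, and*

*(b) every point of $S$ is $\mathcal T$-rational.*

*Then $k(J[\ell^\infty])\subseteq\mathcal T$.*

We deduce it from the following statement, which has no reduction hypothesis.

**Theorem 2.** *Let $C$ be as above, over a field $K$ of characteristic $0$. Suppose that $\mu_N\subset K$ and $S\subset\mathbb P^1(K)$. Then for every $m\ge1$, the group $\operatorname{Gal}(K(J[\ell^m])/K)$ has exponent dividing $\ell^{n+m-1}$.*

### Previous work

The work of Anderson and Ihara [AI] gives a precursor of Theorem 1, in which the roots and leading coefficient of $f$ lie in special sets constructed from $\{0,1,\infty\}$. The only proof of the full theorem that I know in the literature is the original one, which occupies §§1–6 of [RT].

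Shorter arguments exist in special cases. They rest on an explicit description of the points of $J$ fixed by a generator $\delta$ of the covering group.

- For prime degree, this description is due to Poonen and Schaefer [PS, §6] and Schaefer [S, Proposition 3.2].
- Wang, Xue and Yu [WXY, §3] extend it to covers that are totally ramified at every branch point.
- For prime degree and separable $f$, Zarhin [Z] and Garnek [G, §2] combine it with the $\mathbb Z_\ell[\zeta_\ell]$-module structure of the Tate module to control the torsion fields.

The method of [RT], [WXY] and [G] is to construct fixed classes from the ramification points, find all relations among them, and show by a separate count that there are no other fixed classes. To handle partial ramification, [RT] does this on each successive quotient of the Jacobians of the curves $y^{\ell^s}=f(x)$.

### What is new

The contribution of this note is the proof. We do not need to know the size or structure of the group of $\delta$-fixed classes. We need only that Galois acts trivially on it, and this can be checked directly on $J$, for every ramification type at once. As a result, the proof uses no intermediate curves and computes no dimensions. The exponent bound in Theorem 2 is a by-product. It is not stated in [RT], though it can also be extracted from the filtrations there.

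The ingredients are classical. The use of Hilbert's Theorem 90 in Step 1 comes from the theory of ambiguous ideal classes (see Chevalley [C]). Step 2 is an elementary form of the principle behind Thompson's $P\times Q$ lemma, and filtrations by powers of $\delta-1$ also appear in [RT].

### Results used

We use the standard Galois-equivariant identification of $J(\bar K)$ with the group of degree-zero divisor classes on $C_{\bar K}$, together with the following two results.

**Hilbert's Theorem 90** [L, Chapter VI, Theorem 6.1]. Let $F/F_0$ be a finite cyclic extension whose Galois group is generated by $\delta$. Every $h\in F^\times$ of norm $1$ has the form $g/\delta g$ with $g\in F^\times$.

**Good reduction** [ST, Theorem 1, the easy implication]. If an abelian variety $A$ over a number field $k$ has good reduction at a finite place $v\nmid\ell$, then $k(A[\ell^\infty])/k$ is unramified at $v$.

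## 2. The proof

### Proof of Theorem 2

Let $\zeta\in K$ be a primitive $N$th root of unity, and let $\delta$ be the automorphism $(x,y)\mapsto(x,\zeta y)$ of $C$. It acts on functions by $\delta g=g\circ\delta^{-1}$, so that $\operatorname{div}(\delta g)=\delta\operatorname{div}(g)$. It generates the Galois group of $\bar K(C)/\bar K(x)$, and its orbits on $C(\bar K)$ are the fibres of $\pi$.

Fix $\sigma\in\operatorname{Gal}(\bar K/K)$. Since $\delta$ and $\pi$ are defined over $K$, they commute with $\sigma$.

**Step 1. Every point of $J(\bar K)$ fixed by $\delta$ is fixed by $\sigma$.**

Represent the point by a divisor $D$, and write $\delta D-D=\operatorname{div}(h)$. The norm $\prod_{i=0}^{N-1}\delta^i h$ has divisor $\delta^ND-D=0$, so it is a constant in $\bar K^\times$. After dividing $h$ by an $N$th root of this constant, we may assume that the norm is $1$. By Hilbert's Theorem 90, $h=g/\delta g$ for some $g\in\bar K(C)^\times$. Then
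$$\delta\bigl(D+\operatorname{div}(g)\bigr)=D+\operatorname{div}(h)+\operatorname{div}(\delta g)=D+\operatorname{div}(g).$$
So we may assume that $D$ itself is fixed by $\delta$. This means that its coefficients are constant on each fibre of $\pi$.

Let $R$ be the part of $D$ supported over $S$. Since $\pi$ is unramified elsewhere, $D=R+\pi^*E$ for some divisor $E$ on $\mathbb P^1_{\bar K}$. As $\sigma$ fixes $S$ pointwise, it permutes the points within each fibre over $S$, so $\sigma R=R$. Hence
$$\sigma D-D=\pi^*(\sigma E-E).$$
The divisor $\sigma E-E$ has degree zero on $\mathbb P^1$, so it is principal, and so is its pullback. Thus $\sigma$ fixes the class of $D$.

**Step 2. The element $\sigma^N$ acts trivially on $J[\ell]$.**

Consider the commuting endomorphisms $a=\delta-1$ and $b=\sigma-1$ of $J[\ell]$. By Step 1, $\ker a\subseteq\ker b$. We claim that
$$\ker a^r\subseteq\ker b^r\qquad\text{for all } r\ge1.$$
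Indeed, if $a^{r+1}P=0$, then $a^rP\in\ker a$, so $a^r(bP)=b(a^rP)=0$. By induction, $b^r(bP)=0$, which proves the claim.

Since $J[\ell]$ is an $\mathbb F_\ell$-vector space and $N$ is a power of $\ell$, we have $a^N=\delta^N-1=0$. The claim now gives
$$\sigma^N-1=b^N=0.$$

**Step 3. Passing to $J[\ell^m]$.**

Suppose that $\tau\in\operatorname{Gal}(\bar K/K)$ acts trivially on $J[\ell^m]$, where $m\ge1$, and let $P\in J[\ell^{m+1}]$. The point $Q=\tau P-P$ is killed by $\ell$, so it is fixed by $\tau$. Hence $\tau^\ell P=P+\ell Q=P$.

Starting from Step 2, induction shows that $\sigma^{N\ell^{m-1}}$ acts trivially on $J[\ell^m]$ for every $m\geq 1$. ∎

### Proof of Theorem 1

Put $L=\mathcal T(J[\ell^\infty])$. This field is Galois over $k(\mu_{\ell^\infty})$, being a compositum of Galois extensions.

By (b), Theorem 2 applies with $K=\mathcal T$, so $L/\mathcal T$ is pro-$\ell$. Since $\mathcal T/k(\mu_{\ell^\infty})$ is pro-$\ell$, so is $L/k(\mu_{\ell^\infty})$.

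By (a), the extension $k(J[\ell^\infty])/k$ is unramified at the finite places not dividing $\ell$. Since $\mathcal T/k(\mu_{\ell^\infty})$ is unramified away from $\ell$ and $k(\mu_{\ell^\infty})$ has no real places, $L/k(\mu_{\ell^\infty})$ is unramified away from $\ell$.

The maximality of $\mathcal T$ gives $L=\mathcal T$. ∎

## 3. Comparison with the original proof

In the table, $J_s$ is the Jacobian of $y^{\ell^s}=f(x)$ and $A_s=J_s/J_{s-1}$. The subgroup $W_s\subseteq A_s[\ell]$ is the one constructed in [RT] from the ramified fibres.

| In [RT] | Here |
|---|---|
| Normalize $f$ and stratify $S$ by ramification index (§§1–2) | Not needed |
| Embed $J_{s-1}$ in $J_s$ using étale cohomology, and compute $\dim A_s$ by Riemann–Hurwitz (§2) | Not needed |
| Construct $W_s$ and determine all relations among its generators (§§3–5) | Not needed |
| Use freeness of $T_\ell A_s$ over $\mathbb Z_\ell[\zeta_{\ell^s}]$ and a dimension count to identify $W_s$ with the fixed subgroup (§6) | Replaced by Step 1 |
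| Identify the graded pieces of $A_s[\ell]$ as Tate twists of $W_s$, and apply a triangularity criterion from an earlier paper (§6) | Replaced by Step 2 |

Step 3 and the appeal to good reduction are common to both proofs. The longer analysis in [RT] also yields the explicit diagonal blocks of the mod $\ell$ representation, which Theorem 1 does not require.
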